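\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A fractional Hardy inequality on convex sets]
{The threshold exponent in a fractional Hardy inequality on convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\sloppy
\footnotetext{\emph{2020 Mathematics Subject Classification:}
Primary 26D10, secondary 46E35, 35R11.\\
\emph{Key words and phrases:} fractional Hardy inequality, best constant,
convex set, fractional $p$-Laplacian.}

\begin{abstract}
We characterize the exponents for which the sharp fractional Hardy inequality
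of the half-space holds on all convex sets. For $\alpha=sp<1$ they are exactly
$p\geq p_\alpha$, where $1<p_\alpha<2$. This answers a question of Bianchi,
Brasco and Zagati.
\end{abstract}
\maketitle

\section{Main result and discussion}\label{sec:main}
Let $1<p<\infty$, $0<\alpha<p$, $d\geq 1$, and put
$$
c_{d,\alpha}=\frac{\pi^{\frac{d-1}{2}}\Gamma(\frac{1+\alpha}{2})}
{\Gamma(\frac{d+\alpha}{2})}\,,\qquad
\lambda_p=\int_0^1\frac{|t^{(\alpha-1)/p}-1|^p}{(1-t)^{1+\alpha}}\,dt\,,\qquad
\Lambda_p=\lambda_p+\frac1\alpha\,.
$$
For a nonempty open convex set $\Omega\subsetneq\Rd$ we study the inequality
\begin{equation}\label{hardy}
\frac12\int_\Rd\!\int_\Rd\frac{|u(x)-u(y)|^p}{|x-y|^{d+\alpha}}\,dx\,dy
\geq c_{d,\alpha}\Lambda_p\int_\Omega\frac{|u(x)|^p}{\dist(x,\Omega^c)^\alpha}\,dx\,,
\quad u\in C_c(\Omega)\,.
\end{equation}
We write $\cK_p(u)$ for its left-hand side, and $\fh_p(\Omega)$ for the largest
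constant which can stand in place of $c_{d,\alpha}\Lambda_p$. We let
$H_p=\fh_p((0,2))$ be the constant of an interval in $\R$.

\begin{thm}\label{main}
For every $0<\alpha<1$ there is $p_\alpha\in(1,2)$, independent of $d$, with the
following properties.
\begin{itemize}
\item[(a)] If $p\geq p_\alpha$, in particular if $p\geq2$, then \eqref{hardy}
holds for every open convex $\Omega\subsetneq\Rd$, and its constant is the best
possible for each such $\Omega$.
\item[(b)] If $1<p<p_\alpha$, then \eqref{hardy} fails for the slab
$\R^{d-1}\times(0,2)$ and for some bounded convex sets. The slab minimizes
$\fh_p$ among convex sets, and the minimum is
$c_{d,\alpha}H_p<c_{d,\alpha}\Lambda_p$.
\item[(c)] We have $\sup_{0<\alpha<1}p_\alpha<2$, and
$$
p_\alpha-1\sim\frac{\log\log\frac1{1-\alpha}}{\log\frac1{1-\alpha}}
\quad\text{as }\alpha\to1\,.
$$
\end{itemize}
\end{thm}

For the half-space $D=\{x\in\Rd:x_d>0\}$, the pairs $(x,y)\notin D\times D$
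contribute $c_{d,\alpha}\alpha^{-1}\int_D|u|^px_d^{-\alpha}dx$ to $\cK_p(u)$.
Hence \eqref{hardy} for $\Omega=D$ is equivalent to the regional inequality, in
which the double integral is taken over $D\times D$ and the constant is
$c_{d,\alpha}\lambda_p$. For $p=2$ this is the theorem of Bogdan and Dyda
\cite{BD}, with $\kappa_{d,\alpha}=c_{d,\alpha}\lambda_2$, and for other $p$ it is
due to Frank and Seiringer \cite{FS10}. Loss and Sloane \cite{LS} extended the
regional inequality to convex sets for $\alpha>1$, as conjectured in \cite{BD}.
For $\alpha\leq1$ the regional constant of a bounded convex set is zero
\cite{Dyda}, so in this range one has to work with $\cK_p$. Refinements by
remainder terms may be found in \cite{DF,DT,KS}.

Filippas, Moschini and Tertikas \cite{FMT} proved \eqref{hardy} on convex sets
for $p=2$, $\alpha\geq1$. Brasco and Cinti \cite{BC} obtained a non-sharp
constant for all exponents. The work closest to ours is that of Bianchi, Brasco
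and Zagati \cite{BBZ}, where $\alpha=sp$. They proved that
\begin{equation}\label{upper}
\fh_p(\Omega)\leq\fh_p(D)=c_{d,\alpha}\Lambda_p
\quad\text{for all open convex }\Omega\subsetneq\Rd\,,
\end{equation}
with equality if $\alpha\geq1$ or $p=2$ (\cite[Main Theorem and Remark~6.4]{BBZ}).
They left as an open problem to prove equality for $\alpha<1$, $p\neq2$.
Bianchi, Stefani and Zagati \cite{BSZ} gave a partial negative answer. They
computed the constant of an interval for $p=1$, and showed that equality fails
for bounded convex sets when $\alpha$ and $p$ are suitably close to $1$. To our
knowledge, equality for all convex sets was not known for any $p\neq2$ with
$\alpha<1$.

Together with \cite{BBZ}, Theorem~\ref{main} shows that \eqref{hardy} holds on
all convex sets if and only if $\alpha\geq1$ or $p\geq p_\alpha$. We have no
closed formula for $p_\alpha$, nor for $H_p$ when $p<p_\alpha$. The explicit
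tests \eqref{test1} and \eqref{test2} below bound $p_\alpha$ from both sides.

We borrow several ideas. The reduction to an interval is the averaging over
lines of Davies \cite{Davies} and of Loss and Sloane \cite{LS}. For $p\geq2$ we
use the supersolution method of \cite{BD,FS08}. An example in \cite{BBZ}
suggested that $\dist(x,\Omega^c)^{(\alpha-1)/p}$ would not serve for $\alpha<1$,
but on an interval it does. The substitution in the case $p=2$ of
Lemma~\ref{power} is a Kelvin transform, as in \cite{BBZ}. Testing with a
constant function comes from \cite{BSZ}.

The main difficulty is to show that failure for one $p$ implies failure for all
smaller $p$. We write $|A^{1/p}-B^{1/p}|^p$ as a mixture of functions which do
not depend on $p$. This is the representation of $f$-divergences known in
information theory \cite{LV}. It turns the Hardy deficit into the integral of a
fixed function $N$ against a density depending on $p$. If $N$ changes sign only
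once, then the classical likelihood ratio argument \cite{Karlin} applies. We
prove this sign property for test functions of a certain shape
(Lemma~\ref{sign}), and we show that such test functions suffice
(Lemma~\ref{shape}). The proof of Theorem~\ref{main} closes this section, and
the lemmas are proved in Section~\ref{sec:app}.

From now on $0<\alpha<1$, and
$$
\nu=1-\alpha\,,\qquad b=\nu/p\,,\qquad K(t)=|t|^{-1-\alpha}\,,\qquad J(t)=|t|^{p-2}t\,.
$$
For $x,y\in(0,1]$ we let $k(x,y)=K(x-y)+K(2-x-y)$, so that
$K(x-y)\leq k(x,y)\leq2K(x-y)$. For functions $w$ on $(0,1)$ we define
\begin{align*}
\cQ_p(w)&=\frac12\int_0^1\!\!\int_0^1|w(x)-w(y)|^pk(x,y)\,dx\,dy
+\frac1\alpha\int_0^1\frac{|w(x)|^p}{(2-x)^\alpha}\,dx\,,\\
\cN_p(w)&=\cQ_p(w)-\lambda_p\int_0^1|w(x)|^px^{-\alpha}\,dx\,.
\end{align*}
Finally, we let $j(s)=1-J(1-s^{-b})$ for $s>0$. This function is positive and
decreasing. For $0<x<1$, $T=1/x$ and $M=2T-1$ we put
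\begin{equation}\label{U}
U(x)=\int_T^\infty j(s)K(s-1)\,ds-\int_0^Tj(s)K(M-s)\,ds\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
We first reduce the problem to an interval. For $u\in C_c(\Omega)$, polar
coordinates give
$$
\cK_p(u)=\frac12\int_{S^{d-1}}\int_{\theta^\perp}
\cK_p\big(t\mapsto u(z+t\theta)\big)\,dz\,d\theta\,,
$$
where the form on the right is one-dimensional. The Hardy inequality with the
constant $H_p$ holds on all bounded intervals, and by exhaustion on half-lines.
Let $x\in\Omega$, and let $e$ be the unit normal of a supporting hyperplane at a
boundary point nearest to $x$. The distance from $x$ to $\Omega^c$ along the
line $x+\R\theta$ is at most $\dist(x,\Omega^c)/|\theta\cdot e|$. Since
$\frac12\int_{S^{d-1}}|\theta\cdot e|^\alpha d\theta=c_{d,\alpha}$, we obtain
\begin{equation}\label{lower}
\fh_p(\Omega)\geq c_{d,\alpha}H_p\,.
\end{equation}
Let $d\geq2$, $f\in C_c^\infty((0,2))$, $\psi\in C_c^\infty(\R^{d-1})$,
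$\|\psi\|_p=1$, and $u(x',x_d)=\psi(x'/R)f(x_d)$. By Minkowski's inequality, as
$R\to\infty$,
$$
\cK_p(u)^{1/p}\leq\big(c_{d,\alpha}R^{d-1}\cK_p(f)\big)^{1/p}
+O\big(R^{(d-1-\alpha)/p}\big)\,.
$$
Mollification does not increase $\cK_p$, so smooth $f$ suffice to compute $H_p$.
Thus equality holds in \eqref{lower} for the slab. A function violating
\eqref{hardy} on the slab also violates it on $(-R,R)^{d-1}\times(0,2)$ for large
$R$. In view of \eqref{upper}, for (a) and (b) it remains to prove that the set
$\mathcal F=\{p>1:H_p<\Lambda_p\}$ equals $(1,p_\alpha)$ with $1<p_\alpha<2$.

We claim that
\begin{equation}\label{fold}
p\in\mathcal F\quad\text{if and only if}\quad\cN_p(w)<0
\text{ for some bounded }w\geq0\,.
\end{equation}
Let $\tilde w$ be the extension of $w$ which is symmetric about $1$ and vanishes
outside $(0,2)$. Then
$$
\cK_p(\tilde w)-\Lambda_p\int_0^2\tilde w(x)^p\min(x,2-x)^{-\alpha}dx=2\cN_p(w)\,.
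$$
Given $u\in C_c((0,2))$, take $w(x)^p=(|u(x)|^p+|u(2-x)|^p)/2$. The function
$(A,B)\mapsto|A^{1/p}-B^{1/p}|^p$ is convex by \eqref{mix}, so
$\cK_p(\tilde w)\leq\cK_p(u)$, while the weighted integrals of $\tilde w^p$ and
$|u|^p$ agree. This proves one implication. Conversely, let $w$ be bounded with
$\cN_p(w)<0$, and let $\psi_n$ be the indicator of $(0,1/n)\cup(2-1/n,2)$. Since
$\cK_p(\psi_n)=O(n^{-\nu})$, dominated convergence gives
$\cK_p(\psi_n\tilde w)\to0$. Mollifying $(1-\psi_n)\tilde w$ we get
$H_p<\Lambda_p$, and \eqref{fold} follows.

By Lemma~\ref{power}, $\mathcal F$ contains no $p\geq2$. Taking $w=1$ in
\eqref{fold} we see that
\begin{equation}\label{test1}
p\in\mathcal F\quad\text{if}\quad\alpha\lambda_p>2^{\nu}-1\,.
\end{equation}
By Fatou's lemma and \eqref{Dr}, $\liminf_{p\to1}\lambda_p\geq1/\alpha$. Hence
$\mathcal F$ is not empty. Let $p\in\mathcal F$, let $w$ be given by
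Lemma~\ref{shape}, and put $\rho=w^p$. By Lemmas~\ref{mixture} and~\ref{sign},
the function $q\mapsto\cN_q(\rho^{1/q})$ is continuous, and it is negative on
$(1,p]$. So $\mathcal F$ contains $(1,p')$ for some $p'>p$. We conclude that
$\mathcal F=(1,p_\alpha)$ with $1<p_\alpha\leq2$.

Next, for $1<p<2$,
\begin{equation}\label{test2}
p\notin\mathcal F\quad\text{if}\quad
\Upsilon(\alpha,p):=\int_0^1x^{-\alpha}U(x)\,dx\geq0\,.
\end{equation}
Indeed, by Lemma~\ref{theta} there is $x_0\in[0,1]$ such that $U\geq0$ on
$(0,x_0)$ and $U\leq0$ on $(x_0,1)$. If $p\in\mathcal F$, then the nonincreasing
function $w$ of Lemma~\ref{shape} satisfies
$0>\cN_p(w)\geq w(x_0)^p\,\Upsilon(\alpha,p)$, by \eqref{picone}. This proves
\eqref{test2}. By Lemma~\ref{power}, $\Upsilon$ is continuous on
$[0,1)\times(1,2]$ and positive for $p=2$. Hence
$\sup_{\alpha\leq\alpha_0}p_\alpha<2$ for every $\alpha_0<1$. This completes the
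proof of (a) and (b), and for (c) only the asymptotics is left.

Let $a=p-1\in(0,1)$, and let $C$ denote absolute constants. We have $ab\leq1/2$
and
$$
|1-j(s)|\leq b^a|\log s|^a\max(1,s^{-1/2})\,.
$$
We integrate \eqref{U2} over $0<x<1$. Restricting its first integral to $2<y<3$,
we see that it contributes at least $1/9-Cb^a$. The second integrand is at most
$Cb^a(y-x)^{a-1-\alpha}$ where $y-x\leq1/2$, and the remaining region contributes
at most $Cb^a$. Hence
$$
\Upsilon(\alpha,p)\geq\frac19-C\,\frac{\nu^a}{a}\,.
$$
On the other hand $t^{-b}-1\geq b(1-t)$, so
$$
\frac{\alpha\lambda_p}{2^\nu-1}\geq\frac{\alpha\,b^p}{\nu(a+\nu)}
\geq\frac{\alpha\,\nu^a}{4(a+\nu)}\,.
$$
Put $L=\log(1/\nu)$ and $a=\theta L^{-1}\log L$. As $\alpha\to1$, the quantity
$\nu^a/a=L^{1-\theta}/(\theta\log L)$ tends to $0$ if $\theta=1$, and to $\infty$
if $0<\theta<1$. Now (c) follows from \eqref{test1} and \eqref{test2}.
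\end{proof}

\section{Appendix}\label{sec:app}
For $r>1$ we let
$$
f_p(r)=\frac{d^2}{dr^2}\,(r^{1/p}-1)^p=\frac{p-1}{p}\,r^{-1-1/p}(1-r^{-1/p})^{p-2}\,.
$$
We say that a function $N$ on $(1,\infty)$ \emph{crosses upwards} if there is
$r_0\in[1,\infty]$ such that $N\leq0$ on $(1,r_0)$ and $N\geq0$ on
$(r_0,\infty)$.

\begin{lem}\label{mixture}
The function $f_p$ is a probability density on $(1,\infty)$, and $p\mapsto f_p$
is continuous in $L^1$. For $A,B\geq0$,
\begin{equation}\label{mix}
|A^{1/p}-B^{1/p}|^p=\int_1^\infty\big[(A-rB)_++(B-rA)_+\big]f_p(r)\,dr\,.
\end{equation}
If a bounded function $N$ crosses upwards, $1<p<q$ and $\int Nf_q<0$, then
$\int Nf_p<0$.
\end{lem}
\begin{proof}
We have $\int_1^rf_p=(1-r^{-1/p})^{p-1}$, and Scheff\'e's lemma gives the
continuity. By homogeneity, \eqref{mix} is Taylor's formula for $(r^{1/p}-1)^p$
at $r=1$. With $r=e^\tau$,
$$
\frac{d}{d\tau}\log\big(r^{3/2}f_p(r)\big)=\frac{p-2}{2p}\coth\frac{\tau}{2p}\,.
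$$
This increases with $p$. The claim is clear for $p\geq2$, and for $p\leq2$ it
holds because $z\coth z$ is increasing. Thus $f_q/f_p$ is increasing. If
$1<r_0<\infty$ and $\theta=f_p(r_0)/f_q(r_0)$, then $N(f_p-\theta f_q)\leq0$, and
the last assertion follows. The cases $r_0=1$ and $r_0=\infty$ are trivial.
\end{proof}

\begin{lem}\label{sign}
Let $\rho\geq0$ be bounded and nonincreasing on $(0,1]$, and let $x^\nu\rho(x)$
be nondecreasing. Then there is a bounded function $N$ which crosses upwards and
satisfies $\cN_p(\rho^{1/p})=\int_1^\infty Nf_p$ for all $p>1$.
\end{lem}
\begin{proof}
We write $c=r^{1/\nu}$ and $\chi(z)=\int_0^zK(1-t)\,dt$. By \eqref{mix} the
identity holds with
\begin{align*}
N(r)={}&\int_0^1\!\!\int_0^1(\rho(x)-r\rho(y))_+\,k(x,y)\,dx\,dy\\
&+\frac1\alpha\int_0^1\frac{\rho(x)}{(2-x)^\alpha}\,dx
-\ell(r)\int_0^1\frac{\rho(x)}{x^\alpha}\,dx\,,
\end{align*}
where
\begin{equation}\label{Dr}
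\ell(r)=\int_0^{1/c}(t^{-\nu}-r)K(1-t)\,dt=\frac{c^\nu-(c-1)^\nu}{\alpha}\,.
\end{equation}
Note that $-\ell'(r)=\chi(1/c)$ and $\ell-r\ell'=(c-1)^{-\alpha}/\alpha$. The
function $N$ is bounded, since $\rho$ is bounded and monotone and $\alpha<1$. Our
assumptions imply that $\rho$ is continuous and that
$$
S_r:=\{(x,y):\rho(x)>r\rho(y)\}\subset\{(x,y):y>cx\}\,.
$$
Hence $N$ is locally Lipschitz. We show that $N(r)/r$ is nondecreasing for
$c\leq2$ and that $N$ is nondecreasing for $c\geq2$. Then $N$ stays nonnegative
once it is nonnegative, which proves the lemma.

Let $c\leq2$. For almost every such $r$,
$$
N-rN'=\iint_{S_r}\rho(x)k(x,y)\,dy\,dx-\int_0^1\rho(x)\int_{cx}^2K(y-x)\,dy\,dx\,.
$$
This is nonpositive, because $\int_{cx}^1k(x,y)\,dy=\int_{cx}^{2-cx}K(y-x)\,dy$
when $cx<1$.

Let $c\geq2$ and $F(x)=x^\nu\rho(x)$. For each $y$, the set
$\{x:(x,y)\in S_r\}$ is empty or is an interval $(0,\xi)$ with $\xi\leq y/c$ and
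$\rho(\xi)=r\rho(y)$. In the latter case
$$
\frac{c\xi}{y}F(y)\leq\Big(\frac{c\xi}{y}\Big)^{\nu}F(y)=F(\xi)\leq F(y/c)\,.
$$
Since $\chi$ is convex and $\chi(0)=0$,
\begin{align*}
\int_0^\xi k(x,y)\,dx
&=y^{-\alpha}\chi\Big(\frac\xi y\Big)+(2-y)^{-\alpha}\chi\Big(\frac\xi{2-y}\Big)\\
&\leq\chi(1/c)\,\frac{c\xi}{y}\,y^{-\alpha}\Big(1+\frac{y}{2-y}\Big)\,.
\end{align*}
Therefore, for almost every such $r$,
\begin{align*}
\frac{N'(r)}{\chi(1/c)}
&\geq\int_0^1\Big[F(y)-F(y/c)\Big(1+\frac y{2-y}\Big)\Big]\frac{dy}y\\
&=\int_{1/c}^1F(y)\frac{dy}y-\int_0^1\frac{F(y/c)}{2-y}\,dy
\geq F(1/c)(\log c-\log2)\geq0\,.\qedhere
\end{align*}
\end{proof}

The next lemma shows that $U$ measures how far $x^{-b}$, reflected about $1$, is
from solving the Euler--Lagrange equation on $(0,2)$. We let
$$
A_\eta=\{(x,y)\in(0,1]^2:|\log(x/y)|>\eta\}\,,\qquad
P_0(x)=\frac{\lambda_p+U(x)}{x^\alpha}-\frac{1}{\alpha(2-x)^\alpha}\,.
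$$

\begin{lem}\label{power}
For every bounded measurable $\varphi$,
\begin{equation}\label{weak0}
\lim_{\eta\to0}\iint_{A_\eta}\varphi(x)J\big(1-(x/y)^b\big)k(x,y)\,dy\,dx
=\int_0^1\varphi P_0\,dx\,.
\end{equation}
For every bounded $w\geq0$,
\begin{equation}\label{picone}
\cN_p(w)\geq\int_0^1w(x)^px^{-\alpha}U(x)\,dx\,.
\end{equation}
If $p\geq2$ then $U\geq0$. The function $\Upsilon$ of \eqref{test2} is continuous
on $[0,1)\times(1,2]$, and $\Upsilon(\alpha,2)>0$.
\end{lem}
\begin{proof}
A change of variables in \eqref{U} gives
\begin{equation}\label{U2}
\frac{U(x)}{x^\alpha}=\int_2^\infty j\Big(\frac yx\Big)K(y-x)\,dy
-\int_1^2\Big[j\Big(\frac{2-y}x\Big)-j\Big(\frac yx\Big)\Big]K(y-x)\,dy\,.
\end{equation}
Both integrands are nonnegative and integrable in $(x,y)$. Indeed, near $x=y=1$
the functions $1-j(y/x)$ and $1-j((2-y)/x)$ are $O((y-x)^{p-1})$. Moreover,
$j(s)=O(s^{-b(p-1)})$ as $s\to0$, where $b(p-1)<1$, and $j(s)=O(s^{-b})$ as
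$s\to\infty$. These bounds are locally uniform in $\alpha\in[0,1)$ and $p>1$, so
$\Upsilon$ is continuous.

We substitute $y=xt$ for $y<x$ and $y=x/t$ for $y>x$. As in \cite{BD,FS10}, we get
$$
\int\limits_{\{y>0:\,|\log(x/y)|>\eta\}}\!\!\!\!J\big(1-(x/y)^b\big)K(x-y)\,dy
=x^{-\alpha}\int_0^{e^{-\eta}}(t^{-b}-1)^pK(1-t)\,dt\,.
$$
We remove the part $y>1$ and add the integral against $K(2-x-y)$ over $y<1$. By
dominated convergence, \eqref{weak0} holds with $P_0(x)$ replaced by
$$
\lambda_px^{-\alpha}-\int_1^\infty\big(1-j(y/x)\big)K(y-x)\,dy
+\int_0^1\big(1-j(y/x)\big)K(2-x-y)\,dy\,,
$$
and this expression equals $P_0(x)$. The discrete Picone inequality
(\cite[Lemma~2.6]{FS08}, \cite[Proposition~4.2]{BF}) states that
$$
|w(x)-w(y)|^p\geq w(x)^pJ\big(1-(x/y)^b\big)+w(y)^pJ\big(1-(y/x)^b\big)\,.
$$
We integrate it against $k$ over $A_\eta$ and obtain \eqref{picone} from
\eqref{weak0}.

Let $p=2$ and $0\leq\alpha<1$. Then
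$U(x)=x^{\alpha+b}\int_1^\infty\psi(y)K(y-x)\,dy$, where the function
$\psi(y)=y^{-b}-(2-y)^{-b}1_{\{y<2\}}$ is negative on $(1,2)$ and positive on
$(2,\infty)$. Since $2b=\nu$, the substitution $t=s/(1+s)$ gives
$$
\int_\tau^1(1-t)^{-b}K(t)\,dt=\int_{\tau/(1-\tau)}^\infty(1+s)^{-b}K(s)\,ds\,.
$$
Letting $\tau\to0$ we find that $\int_1^\infty\psi(y)K(y-1)\,dy=0$. The ratio
$K(y-x)/K(y-1)$ is strictly increasing in $y$. Hence $U>0$ for $p=2$.

Finally, let $p>2$, $\alpha>0$ and $c=r^{1/\nu}$. Direct integration gives
$$
j(s)=\int_1^\infty\big(1_{\{s<c\}}+r1_{\{s<1/c\}}\big)f_p(r)\,dr\,.
$$
Thus for fixed $x$ we have $U(x)=\int Nf_p$, where
$$
N(r)=\int_T^{c\vee T}K(s-1)\,ds-\int_0^{c\wedge T}K(M-s)\,ds
-c^\nu\int_0^{1/c}K(M-s)\,ds\,.
$$
This function is bounded and does not depend on $p$. It is negative for
$c\leq T$. It increases for $c\geq T$, because $c\int_0^{1/c}K(M-s)\,ds$
decreases. By Lemma~\ref{mixture} and the case $p=2$, we have $U(x)\geq0$.
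\end{proof}

In the rest of the paper $1<p<2$, $a=p-1$ and $\eps=2-p$. We put
$$
n(s)=-j'(s)=ab\,s^{-1-b}|1-s^{-b}|^{-\eps}\,,\qquad h(z)=(1-z)^{-1-\alpha}-1\,.
$$
For $T>1$ we let $M=2T-1$, $m=2T/M=1+1/M$, $E=1/(T^b-1)$ and
$\gamma=Tn(T)/j(T)$. We define
$$
g=g(T)=\begin{cases}\gamma&\text{if }b<1/2\text{ and }\gamma<3/4,\\
b&\text{otherwise.}\end{cases}
$$
The following elementary estimate is used only to prove Lemma~\ref{theta}.

\begin{lem}\label{elementary}
We have $b\leq g<1$ and $g\leq b+\eps bE/2$. With $z=s/M$,
$$
\Delta:=m\int_0^Tn(s)\big[zh'(z)-gh(z)\big]ds+mg\,j(T)-Tn(T)\big(1+h(T/M)\big)\geq0\,.
$$
\end{lem}
\begin{proof}
Let $Y=(1+E)^a$, $y=1/Y$, $q=1/(2T-2)$, $\sigma=\gamma/b$ and $\delta=\sigma-1$.
Then $j(T)=1-y$, $Tn(T)=abEy$ and $\sigma=aE/(Y-1)$. Since $1/\sigma$ is the mean
of $(1+s)^{-\eps}$ over $(0,E)$, Jensen's inequality gives
$1<\sigma\leq(1+E/2)^\eps$. So
\begin{equation}\label{E1}
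0<\delta\leq\eps E/2\,,
\end{equation}
which yields the bounds on $g$. Also, $\sigma$ is the mean of $s^{\eps/a}$ over
$(1,Y)$. If $a\geq1/2$, then this function lies below its tangent at $1$, so
$\delta\leq\eps(Y-1)/(2a)$. Thus
\begin{equation}\label{E2}
\sigma\delta\leq\eps E/2\quad\text{and}\quad Y\geq1+2\delta\,,
\qquad\text{if }a\geq1/2\,.
\end{equation}
The inequality $b\coth(b\tau)\leq\coth\tau$ with $T=e^{2\tau}$ reads
\begin{equation}\label{E3}
q\geq\frac{bE}2-\frac{1-b}4\,.
\end{equation}

Let $h_1=h(1/M)=(1+q)^{1+\alpha}-1$, $h_T=h(T/M)=(2+2q)^{1+\alpha}-1$, and
$\omega(s)=zh'(z)-gh(z)$. The Taylor coefficients of $h$ are positive and $g<1$,
so $\omega(s)/s$ is positive and increasing. We have
$$
\frac{d}{ds}\big(s^{-g}h(s/M)\big)=s^{-1-g}\omega(s)\,,
$$
and, by the mean value theorem,
$$
\omega(1)=(1+\alpha)q(1+q)^{1+\alpha}-gh_1\geq(1+q-g)h_1\,.
$$
On $(1,T)$ the function $s^{1+g}n(s)$ decreases, because $g\leq b+\eps bE$. Hence
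$n\geq n_0$ there, where $n_0(s)=n(T)(T/s)^{1+g}$. Put
$$
R=\int_1^T(n-n_0)\,ds=y-Tn(T)\frac{T^g-1}{g}\,.
$$
Then
\begin{align*}
\int_1^Tn\omega\,ds&\geq Tn(T)(h_T-T^gh_1)+R\,\omega(1)\\
&\geq Tn(T)(h_T-h_1)+h_1\big[R(1+q)-gy\big]\,.
\end{align*}
On $(0,1)$ the function $s^{1+g}n(s)$ increases. We apply Chebyshev's integral
inequality twice, first with the density $(1-g)s^{-g}$ and then with Lebesgue
measure. Since $1/b\geq p$, we get
\begin{align*}
\int_0^1n\omega\,ds&\geq(1-g)h_1\int_0^1sn(s)\,ds\\
&=(1-g)h_1\int_0^1t^{1/b-p}\,a(1-t)^{-\eps}dt\geq h_1\frac{(1-g)b}{1-ab}\,.
\end{align*}
Altogether,
$$
\Delta\geq\frac{Tn(T)}{M}\big(1+h_T-2Th_1\big)+m\big(h_1B-(\gamma-g)j(T)\big)\,,
$$
where
$$
B=R(1+q)+\frac{(1-g)b}{1-ab}-gy\,.
$$
The first term of this bound is nonnegative. Indeed, for $t=1/(1+q)$,
$$
\frac{2^\alpha\,2Th_1}{1+h_T}=\Big(1-\frac t2\Big)\frac{1-t^{1+\alpha}}{1-t}
\leq\Big(1-\frac t2\Big)\big(1+\min(\alpha,t)\big)\leq1+\frac\alpha2\leq2^\alpha\,.
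$$
As $h_1\geq(1+\alpha)q$, it remains to prove that
\begin{equation}\label{goal}
(1+\alpha)qB\geq(\gamma-g)j(T)\,.
\end{equation}
If $g=b$, then $R=\eps y$. Since $b(1+a)\leq1$, we have $(1-b)/(1-ab)\geq a$, so
$B\geq\eps y(1-b+q)+ab\,j(T)$. As $j(T)=aEy/\sigma$, for $g=b$ the inequality
\eqref{goal} follows from
\begin{equation}\label{goalb}
(1+\alpha)q\big[\eps\sigma(1-b+q)+a^2bE\big]\geq ab\,\delta E\,.
\end{equation}
We consider three cases, and we recall that $1+\alpha=2-bp$.

\emph{Case 1: $b\geq1/2$.} Bernoulli's inequality with the exponent
$1/b-1\in(0,1]$ gives
$$
\frac1{2q}=\Big(1+\frac1E\Big)^{1/b}-1\leq\frac{E+1-b}{bE^2}\,.
$$
By \eqref{E1}, for \eqref{goalb} it suffices that
$$
(1+\alpha)\big[\eps(1-b+q)+a^2bE\big]\geq a\eps(1-b)+a\eps E\,.
$$
If $a\geq2/3$, this holds because $ab\geq\eps$. Let $a\leq2/3$. By \eqref{E3},
the left-hand side is at least $\frac34\eps(1-b)+b(2-bp)(\eps/2+a^2)E$. Since
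$1/2\leq b\leq1/p$, we have $b(2-bp)\geq(3-a)/4\geq7/12$. Finally,
$$
7(\eps/2+a^2)-12a\eps=19a^2-\tfrac{31}2a+\tfrac72>0\,.
$$

\emph{Case 2: $b<1/2$ and $\gamma\geq3/4$.} By \eqref{E1},
$bE\geq2(\gamma-b)\geq1-b$. So \eqref{E3} yields $q\geq bE/4$ and
$q(1-b+q)\geq(bE)^2/4$. We multiply \eqref{goalb} by $b/\eps$ and use
$a^2/\eps\geq(3a-1)_+$. We see that it suffices to have
$$
(2-bp)\big(\gamma+b(3a-1)_+\big)\geq\frac{4a\delta}{\eps E}\,.
$$
If $a\geq1/2$, then by \eqref{E2} the right-hand side is at most
$2ab/\gamma\leq8ab/3$, and the left-hand side is at least $b(3a+1/2)$. If
$a\leq1/2$, then by \eqref{E1} the right-hand side is at most $2a$. The left-hand
side is at least $(2-\frac32b)(\frac34+b(3a-1)_+)$. This is concave in $b$,
equals $3/2$ at $b=0$, and is at least $\frac5{16}+\frac{15}8a\geq2a$ at $b=1/2$.

\emph{Case 3: $b<1/2$ and $\gamma<3/4$.} Now $g=\gamma$, and we need $B\geq0$.
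Since $\delta/E\leq\eps/2\leq1/2$,
$$
1-\frac Ry=aE\int_0^{1/E}(1+s)^\delta ds\leq a\int_0^1e^{s\delta/E}ds
\leq a\Big(1+0.6\,\frac\delta E\Big)\,.
$$
Thus $R/y\geq\eps-0.6\,a\delta/E\geq\eps(1-0.3a)$. Let $t=1/b$, so that $t>2$ and
$\sigma<3t/4$. By \eqref{E3}, $t(1+q)\geq(3t+1)/4+E/2$. Hence $B/(by)\geq S-1$,
where
$$
S=\eps(1-0.3a)\frac{3t+1}4+\Big(\frac{\eps E}2-\delta\Big)-0.3\,a\delta
+Y\,\frac{t-\sigma}{t-a}\,.
$$
If $a\leq1/2$, then by \eqref{E1},
$$
S\geq(1-a)(1-0.3a)\frac{3t+1}4-0.3a\Big(\frac{3t}4-1\Big)+\frac t{4(t-a)}\,.
$$
The right-hand side decreases in $a$, and at $a=1/2$ it equals
$\frac{33t+41}{160}+\frac t{4t-2}$. This increases in $t\geq2$ and equals
$481/480$ at $t=2$. So $S>1$.

If $a\geq1/2$, then \eqref{E2} and $(t-1)/(t-a)\geq1-\eps$ give
$$
S\geq\frac98\,\eps+\delta^2-0.3\,\delta+(1-\eps)X\,,\qquad
X=(1+2\delta)\Big(1-\frac\delta{t-1}\Big)\,.
$$
For $\delta\leq1/2$ we have $X\geq X_0:=(1+2\delta)(1-\delta)$ and $X_0\leq9/8$.
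So $S\geq\delta^2-0.3\delta+X_0=1+0.7\delta-\delta^2\geq1$. For $\delta\geq1/2$
we use $t-1\geq(1+4\delta)/3$ and get
$X\geq(1+2\delta)(1+\delta)/(1+4\delta)\geq1$. Again $S\geq1$.
\end{proof}

\begin{lem}\label{theta}
Let $1<p<2$. There is a continuous function $\Theta>0$ on $(0,1]$ such that
$U/\Theta$ is nonincreasing on $(0,1)$ and, for $0<x_1<x_2\leq1$,
\begin{equation}\label{window}
\Big(\frac{x_1}{x_2}\Big)^{\alpha+b}\Big(\frac{1-x_2^b}{1-x_1^b}\Big)^{\eps}
\Big(\frac{1-x_2}{1-x_1}\Big)^{1+\alpha}
\leq\frac{\Theta(x_1)}{\Theta(x_2)}\leq\Big(\frac{x_1}{x_2}\Big)^{\alpha+b}.
\end{equation}
\end{lem}
\begin{proof}
We regard $U$ and $\Theta$ as functions of $T=1/x$. Differentiating \eqref{U} and
integrating by parts, we obtain
$$
\frac{dU}{dT}=2K(M)Z(T)\,,\qquad Z(T)=\int_0^Tn(s)h(s/M)\,ds-j(T)\,.
$$
One more differentiation shows that $TZ'+mgZ=-\Delta$, which is nonpositive by
Lemma~\ref{elementary}. So $Z/\xi$ is nonincreasing, where
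$\xi(T)=\exp\big(-\int_1^Tm(s)g(s)\,ds/s\big)$. We define
$$
\Theta=\int_T^\infty K(2s-1)\xi(s)\,ds\,.
$$
Since $U\to0$ as $T\to\infty$, the ratio $-U/(2\Theta)$ is the mean of $Z/\xi$
over $(T,\infty)$ with the weight $K(2s-1)\xi(s)$. Thus it is nonincreasing in
$T$, which means that $U/\Theta$ is nonincreasing in $x$.

Let $F(T)=TK(M)\xi(T)$. Then $-TF'/F=\alpha+mg+(1+\alpha)/M$. By
Lemma~\ref{elementary}, $b\leq mg\leq b+\eps bE+1/M$. Therefore
$$
\alpha+b\leq-\frac{TF'(T)}{F(T)}\leq\alpha+b+\frac{\eps b}{T^b-1}+\frac{1+\alpha}{T-1}\,.
$$
We have $\Theta=\int_T^\infty F(s)\,ds/s$ and $-T\Theta'=F(T)=-\int_T^\infty F'$.
The upper bound above decreases in $T$, so $-T\Theta'/\Theta$ obeys the same two
bounds. Integrating them we get \eqref{window}.
\end{proof}

By Lemma~\ref{theta}, we may extend $U$ to $x=1$ as a continuous function with
values in $[-\infty,\infty)$.

\begin{lem}\label{shape}
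Let $1<p<2$, and suppose that $\cN_p$ is negative at some bounded function. Then
$\cN_p(w)<0$ for some bounded nonincreasing $w>0$ such that $x^bw(x)$ is
nondecreasing.
\end{lem}
\begin{proof}
We may fix $x_*>0$ so small that, for $V(x)=\max(x,x_*)^{-\alpha}$,
$$
\mu:=\inf\Big\{\cQ_p(w):\int_0^1|w|^pV\,dx=1\Big\}<\lambda_p\,.
$$
The functional $\cQ_p^{1/p}$ is an equivalent norm on $W=W^{\alpha/p,p}(0,1)$.
This space embeds compactly in $L^p$ and continuously in $L^{1/b}$, and Lipschitz
functions are dense in it \cite{DPV}. As $\alpha<1$, it contains the step
functions.

\emph{Step 1: there is a nonincreasing minimizer.} We first minimize among
functions which are constant on each $I_i=(\frac{i-1}n,\frac in)$,
$1\leq i\leq n$. Let $\mu_n$ be the minimum, attained at values $w_i\geq0$. Then
$$
\sum_{l\neq i}J(w_i-w_l)\,k_{il}=P_i\,w_i^{p-1}\,,
$$
where $k_{il}=\int_{I_i}\int_{I_l}k$ and
$P_i=\int_{I_i}\big(\mu_nV-\alpha^{-1}(2-x)^{-\alpha}\big)dx$. It follows that all
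$w_i$ are positive. The numbers $P_i$ strictly decrease. Differentiation shows
that
\begin{equation}\label{robinson}
x\mapsto k(x,y)\ \text{ increases on }(0,y)\text{ and decreases on }(y,1]\,.
\end{equation}
Suppose that the maximum of $w_{i'}-w_i$ over $i<i'$ is positive, and fix a
maximizing pair. Then $w_l\geq w_i$ for $l\leq i'$, and $w_l\leq w_{i'}$ for
$l\geq i$. Put $\beta_l=J(1-w_l/w_i)$ and $\beta'_l=J(1-w_l/w_{i'})$. We have
$\beta_l\leq\beta_l'$ for all $l$. Moreover $\beta_l\leq0$ for $l\leq i'$, and
$\beta'_l\geq0$ for $l\geq i$. By \eqref{robinson},
$\beta_lk_{il}\leq\beta'_lk_{i'l}$ for every $l$, where we put $k_{ll}=0$.
Summing over $l$ we get $P_i\leq P_{i'}$, a contradiction. So $w_i$ is
nonincreasing in $i$.

The difference between a Lipschitz function and its step approximation is
$O(1/n)$ and has total variation $O(1)$. Hence its $\cQ_p$ is $O(n^{1-p})$, and
$\mu_n\to\mu$. By compactness and Fatou's lemma, $\mu$ is attained at a
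nonincreasing $w\geq0$. With $P(x)=\mu V(x)-\alpha^{-1}(2-x)^{-\alpha}$, for all
$\varphi\in W$ we have
\begin{equation}\label{EL}
\frac12\int_0^1\!\!\int_0^1J(w(x)-w(y))(\varphi(x)-\varphi(y))k(x,y)\,dx\,dy
=\int_0^1\varphi Pw^{p-1}dx\,.
\end{equation}

\emph{Step 2: $w$ is continuous and positive on $(0,1]$.} Let $\varphi$ be the
indicator of $(x_0-t,x_0)$, and let $t\to0$. The right-hand side of \eqref{EL} is
$O(t)$. Suppose that $w$ jumps at $x_0<1$. Then the pairs with one point to the
right of $x_0$ contribute at least $ct^\nu$ to the left-hand side, with $c>0$.
The other pairs contribute $o(t^\nu)$, since $w(x_0-)$ exists. This is
impossible. If $w(1-)=0$, then for $x_0=1$ the left-hand side is at most $-ct$
and the right-hand side is $o(t)$, which is also impossible.

Let $v(x)=x^bw(x)$. Since $v(x)^{1/b}\leq\int_0^xw^{1/b}$, the function $v$ is
continuous on $[0,1]$ with $v(0)=0$. We will prove that $v$ is nondecreasing.
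This suffices, because for large $n$ the function $\min(w,n)$ then has all the
required properties. Indeed,
$$
\cQ_p(\min(w,n))\leq\mu<\lambda_p\int_0^1\min(w,n)^pV\,dx\,,
$$
and $V(x)\leq x^{-\alpha}$.

\emph{Step 3: two pointwise inequalities.} Suppose that the maximum of
$v(x_1)-v(x_2)$ over $0\leq x_1\leq x_2\leq1$ is positive. Every maximizing pair
satisfies $0<x_1<x_2$ and
\begin{equation}\label{extremal}
v\leq v(x_1)\ \text{ on }(0,x_2]\,,\qquad v\geq v(x_2)\ \text{ on }[x_1,1]\,.
\end{equation}
We put $\ell(x)=\lambda_p-\mu x^\alpha V(x)$ and, for $i=1,2$,
$$
F_i(y)=J\Big(1-\frac{w(y)}{w(x_i)}\Big)-J\Big(1-\frac{x_i^b}{y^b}\Big)\,,\qquad
k_i(y)=x_i^\alpha k(x_i,y)\,.
$$
By \eqref{extremal}, $F_1\geq0$ on $(0,x_2]$ and $F_2\leq0$ on $[x_1,1]$. We claim
that for some maximizing pair,
\begin{equation}\label{touch}
\int_0^1F_1k_1\,dy+U(x_1)+\ell(x_1)\leq0\leq\int_0^1F_2k_2\,dy+U(x_2)+\ell(x_2)\,.
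\end{equation}
These are the usual inequalities at touching points from the theory of viscosity
solutions, and we derive them from \eqref{EL}. Take any maximizing pair, and
$x_0\in(x_1,x_2)$ with $v(x_2)<v(x_0)<v(x_1)$. The sets
$$
Z_1=\{x\leq x_0:v(x)=v(x_1)\}\,,\qquad Z_2=\{x\geq x_0:v(x)=v(x_2)\}
$$
are compact and contain neither $0$ nor $x_0$. All pairs in $Z_1\times Z_2$ are
maximizing.

Let $\phi(x)=v(x_1)x^{-b}$ and $G(x,y)=J(w(x)-w(y))-J(\phi(x)-\phi(y))$. Note that
$G(x,y)$ has the sign of $(w-\phi)(x)-(w-\phi)(y)$. The function
$$
\Psi_\eta(x)=\int_{\{y:(x,y)\in A_\eta\}}G(x,y)k(x,y)\,dy
+P_0(x)\phi(x)^{p-1}-P(x)w(x)^{p-1}
$$
is continuous from $(0,1]$ to $[-\infty,\infty)$. Let
$\varphi=(w-\phi+\tau)_+1_{(0,x_0)}$. For small $\tau>0$ this is a bounded
element of $W$, and its support shrinks to $Z_1$ as $\tau\to0$. Fix $\eta_0>0$
such that $xe^{\eta_0}<x_0$ on the support for all small $\tau$. By \eqref{EL}
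and \eqref{weak0}, $\int\varphi\Psi_\eta\to0$ as $\eta\to0$. For
$\eta'<\eta\leq\eta_0$,
$$
\int_0^1\varphi\,(\Psi_{\eta'}-\Psi_\eta)\,dx
=\frac12\iint_{A_{\eta'}\setminus A_\eta}G(x,y)(\varphi(x)-\varphi(y))k(x,y)\,dx\,dy
\geq0\,,
$$
because on $(0,x_0)$ the function $\varphi$ is a nondecreasing function of
$w-\phi$. Hence $\int\varphi\Psi_\eta\leq0$ for $\eta\leq\eta_0$. Letting
$\tau\to0$ we find a point of $Z_1$ at which $\Psi_\eta\leq0$. On $Z_1$ the
functions $\Psi_\eta$, $\eta\leq\eta_0$, increase as $\eta$ decreases, by
\eqref{extremal}. By compactness, one point of $Z_1$ serves for all such $\eta$.
We call it $x_1$, multiply by $x_1^\alpha w(x_1)^{1-p}$, and let $\eta\to0$. This
gives the first inequality in \eqref{touch}. The second follows in the same way,
with the inequalities reversed, from $\phi(x)=v(x_2)x^{-b}$ and
$\varphi=(\phi-w+\tau)_+1_{(x_0,1)}$. The negative part of $F_1k_1$ and the
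positive part of $F_2k_2$ are integrable, so all terms in \eqref{touch} are
finite.

\emph{Step 4: the contradiction.} Let $\kappa=\Theta(x_1)/\Theta(x_2)\in(0,1)$.
By Lemma~\ref{theta}, $U(x_1)\geq\kappa U(x_2)$. Since $\ell$ is positive and
nonincreasing, $\ell(x_1)>\kappa\ell(x_2)$. So \eqref{touch} is contradicted once
we show that
\begin{equation}\label{compare}
F_1(y)k_1(y)\geq\kappa F_2(y)k_2(y)\quad\text{for almost all }y\in(0,1)\,.
\end{equation}
Fix $y$, and put $e_i=(x_i/y)^b$, $\zeta=v(y)/v(x_2)$ and
$$
\Phi(e)=J(1-\zeta e)-J(1-e)=a\int_\zeta^1e\,|1-ze|^{-\eps}dz\,.
$$
Then $F_2(y)=\Phi(e_2)$. Also $w(y)/w(x_1)\leq\zeta e_1$, so
$F_1(y)\geq\Phi(e_1)$. If $y<x_2$ and $\zeta\geq1$, then $F_1(y)\geq0\geq F_2(y)$
and \eqref{compare} is clear. By \eqref{extremal}, two cases remain.

Let $y<x_1$ and $\zeta<1$. Since $w$ is nonincreasing, $\zeta e_1\geq1$. For
$z>\zeta$ we have $e_i|1-ze_i|^{-\eps}=e_i^a(z-1/e_i)^{-\eps}$, and $e_1<e_2$.
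Therefore
$$
\Phi(e_1)\geq(x_1/x_2)^{ab}\,\Phi(e_2)\geq(x_1/x_2)^b\,\Phi(e_2)\geq0\,.
$$
By \eqref{robinson}, $k_1(y)\geq(x_1/x_2)^\alpha k_2(y)$. So \eqref{compare}
follows from the upper bound in \eqref{window}.

Let $x_2<y<1$. Then $\zeta\geq1$ and $\zeta e_2=w(y)/w(x_2)\leq1$. For
$1<z<\zeta$ we have $ze_i=x_i^b\,zy^{-b}$ with $zy^{-b}\geq1$, so
$(1-ze_2)/(1-ze_1)\leq(1-x_2^b)/(1-x_1^b)$. Hence
$$
0\leq-\Phi(e_1)\leq-\Phi(e_2)\Big(\frac{x_1}{x_2}\Big)^{b}
\Big(\frac{1-x_2^b}{1-x_1^b}\Big)^{\eps}.
$$
For $x<y$ and $t=(1-y)/(1-x)$ we have $(1-x)^{1+\alpha}k(x,y)=K(1-t)+K(1+t)$,
which increases with $x$. Thus
$$
k_1(y)\leq k_2(y)\Big(\frac{x_1}{x_2}\Big)^\alpha\Big(\frac{1-x_2}{1-x_1}\Big)^{1+\alpha},
$$
and \eqref{compare} follows from the lower bound in \eqref{window}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBZ} F.~Bianchi, L.~Brasco and A.~C. Zagati.
On the sharp Hardy inequality in Sobolev--Slobodecki\u{\i} spaces.
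\emph{Math. Ann.}, 390:493--555, 2024. arXiv:2209.03012.

\bibitem{BSZ} F.~Bianchi, G.~Stefani and A.~C. Zagati.
A geometrical approach to the sharp Hardy inequality in
Sobolev--Slobodecki\u{\i} spaces.
\emph{Nonlinear Anal.}, 2026. arXiv:2407.08373.

\bibitem{BD} K.~Bogdan and B.~Dyda.
The best constant in a fractional Hardy inequality.
\emph{Math. Nachr.}, 284:629--638, 2011.

\bibitem{BC} L.~Brasco and E.~Cinti.
On fractional Hardy inequalities in convex sets.
\emph{Discrete Contin. Dyn. Syst.}, 38:4019--4040, 2018.

\bibitem{BF} L.~Brasco and G.~Franzina.
Convexity properties of Dirichlet integrals and Picone-type inequalities.
\emph{Kodai Math. J.}, 37:769--799, 2014.

\bibitem{Davies} E.~B. Davies.
Some norm bounds and quadratic form inequalities for Schr\"odinger operators. II.
\emph{J. Operator Theory}, 12:177--196, 1984.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci.
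Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

\bibitem{DT} A.~Dieb and R.~Y. Temgoua.
Fractional Hardy inequalities on $C^{1,1}$ open sets.
arXiv:2602.10463, 2026.

\bibitem{Dyda} B.~Dyda.
A fractional order Hardy inequality.
\emph{Illinois J. Math.}, 48:575--588, 2004.

\bibitem{DF} B.~Dyda and R.~L. Frank.
Fractional Hardy--Sobolev--Maz'ya inequality for domains.
\emph{Studia Math.}, 208:151--166, 2012.

\bibitem{FMT} S.~Filippas, L.~Moschini and A.~Tertikas.
Sharp trace Hardy--Sobolev--Maz'ya inequalities and the fractional Laplacian.
\emph{Arch. Ration. Mech. Anal.}, 208:109--161, 2013.

\bibitem{FS08} R.~L. Frank and R.~Seiringer.
Non-linear ground state representations and sharp Hardy inequalities.
\emph{J. Funct. Anal.}, 255:3407--3430, 2008.

\bibitem{FS10} R.~L. Frank and R.~Seiringer.
Sharp fractional Hardy inequalities in half-spaces.
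In \emph{Around the research of Vladimir Maz'ya. I}, pages 161--167.
Springer, 2010.

\bibitem{Karlin} S.~Karlin.
\emph{Total positivity. Vol. I}. Stanford University Press, 1968.

\bibitem{KS} M.~Kijaczko and A.~Szczukiewicz.
Fractional Hardy--Maz'ya inequality on a half-space.
arXiv:2609.10832, 2026.

\bibitem{LV} F.~Liese and I.~Vajda.
On divergences and informations in statistics and information theory.
\emph{IEEE Trans. Inform. Theory}, 52:4394--4412, 2006.

\bibitem{LS} M.~Loss and C.~Sloane.
Hardy inequalities for fractional integrals on general domains.
\emph{J. Funct. Anal.}, 259:1369--1379, 2010.

\end{thebibliography}

\end{document}
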